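# Non-uniqueness of dissipative solutions of the Serre–Green–Naghdi equations with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that dissipative weak solutions of the Serre–Green–Naghdi equations with surface tension are not determined by their initial data, even for Lipschitz data of arbitrarily small energy. Moreover, no choice among these solutions depends continuously on the data. The proof combines a transportation cost, modeled on that of Bressan and Constantin for the Hunter–Saxton equation, with a cascade of breaking waves.*

## 1 - Introduction

The subject of this paper is the Cauchy problem for the system
$$h_t+(hu)_x=0,\qquad (hu)_t+(hu^2+p)_x=0,\tag{1.1}$$
$$p=\frac g2h^2+\frac13h^3\big(u_x^2-u_{xt}-uu_{xx}\big)-\gamma\Big(hh_{xx}-\frac12h_x^2\Big),$$
on the real line, with $(h,u)\to(\bar h,0)$ at infinity. The constants $g,\gamma,\bar h$ are positive.

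Guelmame [G] constructed global dissipative solutions for data of small energy. To our knowledge their uniqueness has remained open. We show that it fails, for all values of the constants. There are Lipschitz data of arbitrarily small energy, equal to $(\bar h,0)$ outside a bounded interval, which admit two dissipative solutions. Furthermore, no additional admissibility criterion can make the problem well posed, because no selection of dissipative solutions is continuous with respect to the data. These results form Theorem 3.

**Physical significance**

The system (1.1) describes long waves of finite amplitude on a layer of water [S, GN, DM]. Here $h$ is the depth, $u$ the mean horizontal velocity, $g$ the gravity and $\gamma$ the coefficient of surface tension. Smooth solutions conserve the energy
$$E=\int\Big(\frac12hu^2+\frac g2(h-\bar h)^2+\frac16h^3u_x^2+\frac\gamma2h_x^2\Big)dx .\tag{1.2}$$
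Surface tension gives short waves a finite speed relative to the fluid. There are thus two families of characteristics, and along each of them the slope can blow up.

**Relation with the Hunter–Saxton equation**

For the Hunter–Saxton equation, Bressan and Constantin [BC1] solve a Riccati equation along each characteristic and delete the characteristic when the slope blows up. They compare two solutions by matching characteristics monotonically. Unmatched energy is charged in proportion to its distance from blow-up. The resulting semigroup is Lipschitz continuous. Dissipative solutions are now known to be unique for this equation [D] and for the Camassa–Holm equation [BC2, Gr, J].

Two families of characteristics also occur in the variational wave equation. Its conservative solutions are unique [BZ, BCZ]. Dissipative solutions were constructed in [ZZ, BH]. Bressan and Huang [BH] observed that transversality is lost when both families break together, and left uniqueness open.

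We use the characteristic coordinates of [BZ, BH] and adapt the cost of [BC1] to (1.1). The cost controls every interaction but one: the effect of a breaking wave on a wave of the other family that is itself about to break. We then show that this interaction amplifies perturbations, and that it can be repeated infinitely often in finite time.

**The notion of solution**

Set $F(h)=\frac g2(h^2-\bar h^2)-3\gamma\ln(h/\bar h)$. At each time, let $\pi\in H^1(\mathbb R)$ solve
$$\pi-\frac13h^3\big(h^{-1}\pi_x\big)_x=\frac23h^3u_x^2-\frac32\gamma h_x^2+F(h).\tag{1.3}$$
Then $p=\pi+3\gamma\ln(h/\bar h)+g\bar h^2/2$, and (1.1) becomes
$$h_t+(hu)_x=0,\qquad h(u_t+uu_x)+(3\gamma\ln h+\pi)_x=0.\tag{1.4}$$
This is the formulation of [G], where $h^{-1}\pi_x$ is expressed through the inverse of the operator $h-\frac13\partial_xh^3\partial_x$.

**Definition 1.1** *A continuous pair $(h,u)$ on $[0,\infty)\times\mathbb R$, with $h>0$, is a dissipative solution if*

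*(i) $t\mapsto(h-\bar h,u)(t)$ is bounded in $H^1$, is Lipschitz continuous in $L^2$, and takes the initial data;*

*(ii) the equations (1.4) hold almost everywhere;*

*(iii) $E(t)\le E(0)$ for all $t\geq0$;*

*(iv) $u_x\pm\sqrt{3\gamma}\,h^{-3/2}h_x\le K(1+1/t)$ almost everywhere, for some constant $K$.*

The only result about (1.1) that we use without proof is the following.

**Existence theorem [G].** *Every datum with $(h_0-\bar h,u_0)\in H^1$ and $E(0)<\sqrt{g\gamma}\,\bar h^2$ admits a dissipative solution.*

Constants in $\lesssim$ and $O(\cdot)$ depend only on $g,\gamma,\bar h$. The symbol $o(1)$ denotes a quantity that tends to zero with a parameter $\varepsilon$, uniformly in everything else.

## 2 - Dissipative solutions along characteristics

Introduce the mass coordinate by $dy=h\,dx-hu\,dt$, with $y(0,0)=0$. This is a $C^1$ change of variables, inverted by $dx=dy/h+u\,dt$. From now on time derivatives are taken at fixed $y$. With $c=\sqrt{3\gamma h}$, the equations read
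$$h_t=-h^2u_y,\qquad u_t+(3\gamma\ln h+\pi)_y=0,$$
$$-\pi_{yy}+3h^{-4}\pi=h^{-3}\Big(2h_t^2-\frac32c^2h_y^2\Big)+3h^{-4}F(h).\tag{2.1}$$
Put $R=h_t+ch_y$ and $S=h_t-ch_y$. Eliminating $u$ gives $(h^{-2}h_t)_t-(h^{-2}c^2h_y)_y=\pi_{yy}$. We test this identity with $h^2$ times a smooth function, which is legitimate by mollification, and obtain
$$R_t-(cR)_y=S_t+(cS)_y=f-a(R-S)^2,\qquad a=\frac1{8h},\quad f=\frac{3(\pi-F(h))}{h^2}.\tag{2.2}$$
The energy becomes
$$E=\int\Big(\frac{u^2}2+\frac{g(h-\bar h)^2}{2h}+\frac{R^2+S^2}{12}\Big)dy .$$
The functions $R,S$ are weakly continuous in time with values in $L^2$. By (iii) they are strongly continuous at $t=0$. Condition (iv) says that $R$ and $S$ are bounded below by a multiple of $-(1+1/t)$.

Let $\mathcal G$ be the exponentially decaying Green function of $-\partial_y^2+3\bar h^{-4}$. Then (2.1) gives
$$\pi=\mathcal G*Q,\qquad Q=\alpha_1(h)(R^2+S^2)+\alpha_2(h)RS+\alpha_3(h)+\alpha_4(h)\pi,\tag{2.3}$$
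where the $\alpha_i$ are smooth and $\alpha_3(\bar h)=\alpha_4(\bar h)=0$. Write $E_0=E(0)$. If $E_0$ is small, it follows that at all times
$$\|h-\bar h\|_\infty+\|\pi\|_\infty+\|\pi_y\|_\infty+\|f\|_\infty+\sup_b\int_b^{b+1}|Q|\,dy\lesssim\sqrt{E_0}.\tag{2.4}$$

Define
$$\rho=\text{const}\cdot c^{-1/2},\qquad \kappa=\frac1{2c\rho},\qquad k=a\kappa,$$
with the constant chosen so that $k(\bar h)=1$. Fix $T=3\kappa(\bar h)$.

We label the initial line by $X=\int_0^y\rho\,dy'$. Let $y^-(t,X)$ solve $\dot y=-c$, starting from the label $X$. Let $y^+(t,Y)$ solve $\dot y=c$, starting from the label $-Y$. Along these curves set
$$A=(\rho\,\partial_Xy^-)^{1/2},\quad B=RA,\qquad C=(-\rho\,\partial_Yy^+)^{1/2},\quad D=SC .$$
As in [BC1], the label $X$ is *deleted* at the first time $\tau(X)$ at which $A=0$, and we put $A=B=0$ from then on. The same convention applies to $Y$.

For $X+Y\ge0$ the two characteristics meet at exactly one point $(t,y)(X,Y)$. We regard all quantities as functions of $(X,Y)$. The lines $X=$ const are called *columns* and the lines $Y=$ const *rows*. On the initial line $Y=-X$ we have $A=C=1$.

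**Theorem 1.** *Consider a dissipative solution with $E_0$ small and with $R(0),S(0)$ bounded below. Then $R,S$ are bounded below on $[0,2T]$, and characteristics are unique forward in time. In the region $t\le 2T$,*
$$t_X=\kappa A^2,\quad t_Y=\kappa C^2,\quad y_X=c\,t_X,\quad y_Y=-c\,t_Y,\quad h_X=\kappa AB,\quad h_Y=\kappa CD.\tag{2.5}$$
*On almost every column and row, until deletion,*
$$\begin{aligned}A_Y&=-kC^2B,& B_Y&=(\kappa fC^2-kD^2)A,\\ C_X&=-kA^2D,& D_X&=(\kappa fA^2-kB^2)C.\end{aligned}\tag{2.6}$$
*Moreover $\int D^2dY\lesssim E_0$ on columns and $\int B^2dX\lesssim E_0$ on rows.*

*Proof.* In Steps 1–3 we assume that $R,S\ge-K$ on $[0,2T]$.

**1.** This step follows the method of [D]. For $v=1,\rho,R$ we have $v_t-(cv)_y=\Phi$, where respectively
$$\Phi=2a(S-R),\qquad \Phi=-2a\rho R,\qquad \Phi=f-a(R-S)^2 .$$
If $y_1\le y_2$ are two solutions of $\dot y=-c$, then
$$\Big[\int_{y_1}^{y_2}v\,dy\Big]_0^t=\int_0^t\!\!\int_{y_1}^{y_2}\Phi\,dy\,dt'.\tag{2.7}$$
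To see this, use a test function that equals one between the curves and decays linearly across two thin adjacent layers. The error is bounded by the time integral of $\|c_y\|_{L^2}\|v\|_{L^2}$, with norms taken over the layers. It tends to zero with their width.

For $v=\rho$, (2.7) shows that $\int_{y_1}^{y_2}\rho\,dy$ grows at most exponentially. Hence the characteristics, which exist by Peano's theorem, are unique forward in time, and $y^-$ is nondecreasing and Lipschitz in $X$.

Let $\omega=\partial_Xy^-$. Change variables in (2.7) and differentiate in $X$. For a.e. $X$, the three functions $v\omega$ are absolutely continuous in time, with derivatives $\Phi\omega$. Since $\frac d{dt}(\rho\omega)\lesssim K\rho\omega$, the function $\omega$ remains zero after time $\tau$. Before $\tau$, taking quotients gives $\dot h=S$ and $\dot R=aR^2-aS^2+f$, so that
$$\dot A=-aB,\qquad \dot B=(f-aS^2)A.\tag{2.8}$$
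We have $B\ge-KA$ and $\dot B\le|f|A$. Thus $A$ and $|B|-|R(0)|$ are bounded above by constants depending on $K$. In particular $AB\to0$ at deletion. The other family is treated in the same way.

**2.** The two families cross transversally, so $t(X,Y)$ is Lipschitz and nondecreasing in each variable. Almost every $Y$ is a Lebesgue point of the bounded map $Y\mapsto\partial_Yy^+(\cdot,Y)\in C([0,2T])$. We may therefore differentiate the relation $y^-(t(X,Y),X)=y^+(t(X,Y),Y)$ in $Y$. This gives $t_Y=\kappa C^2$ for every $X$ and a.e. $Y$. The formulas for $t_X,y_X,y_Y$ follow likewise.

The map $(X,Y)\mapsto(t,y)$ has Jacobian $2c\kappa^2A^2C^2$ in absolute value, and its fibers are rectangles. Up to a null set it is one-to-one where $AC>0$, and there $R=B/A$, $S=D/C$. Substituting $dt=\kappa C^2dY$ in (2.8), we obtain (2.6). Consequently
$$(A^2)_Y=-2kABC^2,\qquad (AB)_Y=(CD)_X=\kappa fA^2C^2-k(B^2C^2+A^2D^2).\tag{2.9}$$
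These identities also hold across deletion.

Let $\Theta'(h)=1/\kappa(h)$. By (2.9) there is a continuous function $Z$ with $Z_X=AB$, $Z_Y=CD$, and $Z=\Theta(h)$ on the initial line. It is constant on fibers, hence a continuous function of $(t,y)$. Since $\dot h=S$, it agrees with $\Theta(h)$ on a.e. column before deletion, and so on a dense set of points $(t,y)$. Thus $Z=\Theta(h)$, which completes (2.5).

**3.** Since $(1/\rho)'=2a/\rho$, equations (2.5)–(2.6) give
$$(B^2/\rho)_Y+(D^2/\rho)_X\le 2\kappa f\,(ABC^2+CDA^2)/\rho.\tag{2.10}$$
The inequality is due to the downward jumps at deletion. All terms in this computation are locally integrable by Step 1. Integrate (2.10) over a triangle bounded by a column, a row and the initial line. The right side contributes a constant times $\iint|f|(|R|+|S|)\,dy\,dt\lesssim E_0$. This proves the last assertion of the theorem, with constants independent of $K$.

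In particular $\int S^2dt\lesssim E_0$ along a.e. column before deletion. By (2.8),
$$R(t)\ge R(0)-K_1,\qquad A+|B|\lesssim 1+|R(0)|\tag{2.11}$$
along these characteristics, with $K_1$ independent of $K$.

**4.** Now assume only that $R(0),S(0)\ge-K_0$. By (iv), Steps 1–3 apply with any initial time $s>0$. For $t>s$, (2.11) yields
$$\text{meas}\{y:\ R(t,y)<-K_0-K_1-1\}\lesssim\int_{\{R(s)<-K_0-1\}}\big(1+R(s)^2\big)\,dy .$$
The right side tends to zero as $s\to0$, because $R(s)\to R(0)$ in $L^2$. The same holds for $S$. So $R,S$ are bounded below, and Steps 1–3 apply from time zero. $\diamondsuit$

**A class of initial data.** Let $\mathcal D_\varepsilon$ consist of the pairs $r=(r_1,r_2)$ of measurable functions with values in $\{0\}\cup[\frac12,2]$ such that
$$L=\{r_1\ne0\}\subset[0,1],\qquad W=\{r_2\neq0\}\subset[0,2],\qquad |L|+|W|\le\varepsilon .$$
Each pair determines initial data as follows. For $X\le1$ prescribe $R=r_1(X)$ and $S=r_2(-X)$, and integrate
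$$\frac{dh}{dX}=\kappa(R-S),\qquad\frac{du}{dX}=-\frac{R+S}{2\rho h^2}$$
from the value $(\bar h,0)$ at $X=-2$. On $[1,2]$ return affinely to $(\bar h,0)$, and keep this value for $X\geq2$. Finally put $dy=dX/\rho$.

We identify $r$ with these data. They are uniformly Lipschitz and have $E_0\lesssim\varepsilon$. Convergence of $r$ in $L^1$ implies convergence of the data in $H^1$.

By (2.4), (2.8) and Theorem 1, every dissipative solution with datum in $\mathcal D_\varepsilon$ satisfies, for $t\le2T$,
$$\begin{aligned}&A=1+o(1),\quad B=o(1)&&\text{if }X\notin L,\\ &0\le A\le1,\quad B=r_1+o(1)\ \text{ until deletion}&&\text{if }X\in L.\end{aligned}\tag{2.12}$$
The analogous statements hold for $C,D,W$. Thus the labels in $L$ and $W$ are deleted before time $T$, and until deletion $A$, respectively $C$, is comparable to the remaining lifetime. Also $t=\kappa(\bar h)(X+Y)+o(1)$. We may therefore work in the fixed strip $0\le X+Y\le4$.

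For $2\le n<\infty$ let $\chi_n(C)=\min\{1,nC\}$, and let $\chi_\infty=1$. Along the columns of a given solution we shall use the linear system, without deletion,
$$\hat A_Y=-kC^2\hat B,\qquad \hat B_Y=\big(\kappa fC^2-k\chi_n(C)D^2\big)\hat A,\tag{2.13}$$
together with its analogue along rows.

**Lemma 1.** *Consider a sequence of dissipative solutions with data $r^\nu\in\mathcal D_\varepsilon$, and a sequence of indices $n_\nu$.*

*(a) Along a subsequence, the primitives in $Y$ of the coefficients of (2.13) converge uniformly on every column. Hence solutions of (2.13) converge uniformly whenever their values at a fixed point converge. The same holds on rows.*

*(b) If $r^\nu\to r$ in $L^1$, a subsequence converges, locally uniformly on $[0,T]\times\mathbb R$, to a dissipative solution with datum $r$. In this region $A,AB,C,CD$ and the deletion times converge almost everywhere, and $\pi$ converges locally uniformly in $y$ for a.e. $t$.*

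*Proof.* (a) The coefficients are bounded, so their primitives are uniformly Lipschitz in $Y$. On each row, $kC^2$ and $k\chi_n(C)D^2$ have uniformly bounded variation, because $C$ is monotone on the rows of $W$. Helly's theorem applies to their primitives. The remaining primitive is $\int f\,dt$. It is equicontinuous in $X$, since $f$ is uniformly Hölder continuous in $y$ and $t,y^-$ are uniformly Lipschitz in $X$.

(b) We may assume that $r^\nu\to r$ a.e. We may also assume that $h,u$ converge locally uniformly as functions of $(t,y)$, and $t,y$ as functions of $(X,Y)$.

Apply (a) with $n=\infty$ and with the initial values of $(A,B)$. For a.e. $X$, the solutions $(\hat A,\hat B)$ converge uniformly. They coincide with $(A,B)$ off $L$. On $L$ we have $\hat B=r_1+o(1)$ throughout, so
$$A=\hat A_+,\qquad B=\hat B\,\mathbf 1_{\{\hat A>0\}},$$
and $|\hat A|$ is comparable to $|t-\tau|$. Therefore $A$, $AB$ and $\tau$ converge. The same is true on rows.

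In the limit, $\hat A_Y=-kC^2\hat B$ shows that $C=0$ a.e. on $\{\hat A=0\}$. Hence $B^2C^2$ also converges a.e. For a continuous test function $\varphi$ we can now pass to the limit in
$$\iint R\varphi\,dy\,dt=\iint 2c\kappa^2ABC^2\varphi\,dX\,dY,\qquad \iint R^2\varphi\,dy\,dt=\iint 2c\kappa^2B^2C^2\varphi\,dX\,dY .$$
The limit map $(X,Y)\mapsto(t,y)$ again satisfies (2.5) and has rectangular fibers. The first identity thus identifies the weak limit of $R$ as $B/A$. The second shows that the convergence is strong in $L^2_{loc}$. The same holds for $S$. Along a subsequence $\pi$ then converges as stated, by (2.3), and the equations pass to the limit. So do (iii) and the uniform lower bounds on $R,S$.

Continue the limit beyond $T$ by the existence theorem. Theorem 1, applied from time $T$, shows that (iv) holds for the continued solution. Since its characteristics are unique, its variables $A,B,C,D$ for $t\le T$ are the limits found above. $\diamondsuit$

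## 3 - A transportation cost

Consider two dissipative solutions whose data $r,\tilde r\in\mathcal D_\varepsilon$ have the same sets $L,W$. We match characteristics with equal labels, which defines a monotone transportation plan for each family. For any quantity $v$, write $\delta v=\tilde v-v$ for the difference at equal labels. Set $A_*=\min\{A,\tilde A\}$, $C_*=\min\{C,\tilde C\}$, and
$$e^-=|\delta(A^2)|+|\delta(AB)|,\qquad e^+=|\delta(C^2)|+|\delta(CD)| .$$
Suppose a label of $L$ has been deleted in only one solution. Then $e^-$ is comparable to the energy $B^2$ of the survivor times its remaining lifetime. This is the price paid in [BC1] for unmatched energy.

For $s\le T$ let $\Omega_s=\{t\le s,\ \tilde t\le s\}$, and define
$$N(s)=\sup_b\int_b^{b+1}\sup_Ye^-\,dX+\sup_b\int_b^{b+1}\sup_Xe^+\,dY,$$
$$P(s)=\sup\Big|\int_0^{s'}(\tilde\pi-\pi)(t,\zeta(t))\,dt\Big| .$$
The inner suprema in $N$ are taken within $\Omega_s$. The supremum in $P$ runs over all $s'\le s$ and all curves with $|\dot\zeta|\le2c(\bar h)$. Our functional is
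$$J(s)=d+N(s)+P(s),\qquad d=\|\tilde r-r\|_{L^1}.\tag{3.1}$$
It is finite and nondecreasing. Integrating $\Theta(h)_X=AB$, and then (2.5), we find
$$|\delta h|+|\delta t|+|\delta y|\lesssim d+N(s)\quad\text{on }\Omega_s.\tag{3.2}$$
By (2.12) we also have $|\delta(B^2)|\lesssim e^-$ off $L$ and $|\delta(D^2)|\lesssim e^+$ off $W$.

We estimate $J(s)$ in four steps. Each statement about columns has a counterpart for rows.

**1. The source along a column.** Take a segment of a column in $\Omega_s$, starting on the initial line, and Lipschitz weights $\varphi,\tilde\varphi$ on it. Write $\|\cdot\|_{BV}$ for the supremum plus the total variation. Then
$$\Big|\int\tilde\varphi\tilde\pi\,d\tilde t-\int\varphi\pi\,dt\Big|\lesssim\|\tilde\varphi\|_{BV}\big(P+o(1)J\big)+o(1)\sup|\delta\varphi|.\tag{3.3}$$
Indeed, by (3.2) the two characteristics are at distance $O(J)$ at equal times, and their final times differ by $O(J)$. For $\varphi=\tilde\varphi=1$ the estimate therefore follows from (2.4) and the definition of $P$. The general case follows by an integration by parts against $\tilde\varphi$.

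By (2.5), $h$ is uniformly Lipschitz on columns. For weights with uniformly bounded $BV$ norms we deduce
$$\Big|\int\tilde\varphi\tilde f\,d\tilde t-\int\varphi f\,dt\Big|\lesssim P+o(1)\big(J+\sup|\delta\varphi|\big)+\int|\delta h|\,dY.\tag{3.4}$$

**2. The estimate of $N$.** Put
$$M^-=\iint_{\Omega_s\cap\{X\in L\}}C_*^2|\delta(B^2)|,\qquad M^+=\iint_{\Omega_s\cap\{Y\in W\}}A_*^2|\delta(D^2)|,$$
$$I=\sup_b\iint_{\Omega_s\cap\{b\le X\le b+1\}}\big(e^-+e^++|\delta h|\big).$$
Subtract the equations (2.9) for the two solutions. Use (3.4) with $\varphi=A^2$, together with
$$|\delta(B^2C^2)|\lesssim C_*^2|\delta(B^2)|+e^+,\qquad|\delta(A^2D^2)|\lesssim A_*^2|\delta(D^2)|+e^-.\tag{3.5}$$
Integrating over unit intervals of labels gives
$$N\lesssim d+P+o(1)J+I+M^-+M^+.\tag{3.6}$$
On a column, $\max\{t,\tilde t\}$ increases at a rate $\gtrsim1$ outside $W$, and $|W|\le\varepsilon$. The analogous statement holds on rows. Hence
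$$I\lesssim\int_0^sJ(s')\,ds'+o(1)J(s).\tag{3.7}$$

**3. The estimate of $P$.** By (2.3) and the area formula, $\int_0^{s'}\pi(t,\zeta(t))\,dt$ equals
$$\iint_{\{t\le s'\}}2c\kappa^2\,\mathcal G(\zeta(t)-y)\Big[\alpha_1(B^2C^2+A^2D^2)+\alpha_2ABCD+(\alpha_3+\alpha_4\pi)A^2C^2\Big]dX\,dY .$$
The same formula holds for $\tilde\pi$.

Suppose that $t\le s'<\tilde t$ at some point. Descending along its column until $\tilde t=s'$ and using (3.2), we see that $t\ge s'-O(J)$ at that point. By (2.4), the part of either integral outside $\Omega_{s'}$ is therefore $o(1)J$.

On $\Omega_{s'}$ we subtract the integrands. The kernel and its local Lipschitz constant decay exponentially in $X$, so estimates on unit intervals can be summed. There are three contributions.

- The change in the kernel contributes $o(1)J$, by (2.4) and (3.2).
- The terms with $\alpha_1,\alpha_2,\alpha_3$ contribute $O(I+M^-+M^+)$, by (3.5).
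- For the term with $\alpha_4$, apply (3.3) on each column with $\varphi=2c\kappa A^2\alpha_4\mathcal G$. Since $\alpha_4(\bar h)=0$ and $\int|h_Y|dY=o(1)$, the $BV$ norm of this weight is $o(1)$ times the exponential factor. This term contributes $o(1)J$.

Thus
$$P\lesssim o(1)J+I+M^-+M^+.\tag{3.8}$$

**4. Unmatched energy.** Fix a column $X\in L$, and work within $\Omega_s$. Let $Y_*$ be the first point at which $X$ is deleted in one of the solutions. Before $Y_*$, subtracting (2.6) and using (3.4) gives
$$\sup|\delta A|\lesssim J+\int C_*^2|\delta B|\,dY,$$
$$|\delta B(Y)|\lesssim|\delta r_1(X)|+J+o(1)\sup|\delta A|+\int_{W\cap\{Y'\le Y\}}A_*|\delta(D^2)|\,dY'.$$
Multiply the second inequality by $C_*^2$ and integrate. Since $A_Y=-kC^2B$ and $B\gtrsim1$, we have $\int_{Y'}^{Y_*}C_*^2dY\lesssim A_*(Y')$. This produces a second factor $A_*$ in the last term, and the term with $o(1)$ can be absorbed.

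After $Y_*$, the integral of $C_*^2$ over the remaining life of the survivor is $O(|\delta A(Y_*)|)$, for the same reason. We conclude that
$$\sup_{Y\le Y_*}|\delta A|+\int C_*^2|\delta(B^2)|\,dY\lesssim|\delta r_1(X)|+J+\int_WA_*^2|\delta(D^2)|\,dY,\tag{3.9}$$
$$\sup_{Y<Y_*}|\delta B|\lesssim|\delta r_1(X)|+J+\int_WA_*|\delta(D^2)|\,dY.\tag{3.10}$$
Integrating (3.9) over $L$, and its counterpart over $W$, yields
$$M^-\lesssim d+\varepsilon J+M^+,\qquad M^+\lesssim d+\varepsilon J+\iint_{\Omega_s\cap(L\times W)}C_*^2|\delta(B^2)| .$$
We insert these bounds and (3.7) into (3.6) and (3.8), absorb the small terms, and apply Gronwall's lemma. The outcome is the following.

**Theorem 2.** *If $\varepsilon$ is small, then for all $s\le T$*
$$J(s)\lesssim d+\iint_{\Omega_s\cap(L\times W)}C_*^2\,|\delta(B^2)|\,dX\,dY.\tag{3.11}$$

## 4 - A cascade of breaking waves

We now exploit the last term of (3.11). A wave $L_j$ will break in the middle of a thin wave $W_j$ of the other family. If $L_j$ breaks slightly later, all of $W_j$ crosses it and loses some energy. Before it breaks in turn, $W_j$ crosses a wave $L_{j-1}$, and the loss makes $L_{j-1}$ break earlier. The factor $2$ in $\delta(D^2)\approx2D\,\delta D$ allows this shift to exceed half the thickness of $W_{j-1}$, so that the process repeats.

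Fix $q=0.99$ and set
$$\eta_j=\varepsilon q^j,\qquad\Gamma_j=1+\sum_{i\ge j}\eta_i,\qquad W_j=[\Gamma_j-\eta_j^2,\ \Gamma_j+\eta_j^2].$$
On the $X$ axis place adjacent intervals, accumulating at $0$ from the right, in the left-to-right order
$$\dots,\ G_2,\ L_2,\ G_1,\ L_1,\ G_0,\ L_0,\ G_{-1},\qquad |L_j|=\eta_j^2,\quad|G_j|=\eta_j^4/10 .$$
Let $\Delta_j$ be the midpoint of $G_{j-2}$. Define
$$\lambda=\frac{11}{10}+\frac1{20q^4},\qquad\beta_j=\lambda\eta_{j-1}^4,\qquad w_j=\beta_j^2\eta_j^2 .$$
Thus $w_j$ is comparable to $\eta_j^{10}$. The numerical fact we need is
$$2q^{12}/\lambda=1.538\ldots>3/2.\tag{4.1}$$

**Theorem 3.** *Let $g,\gamma,\bar h>0$, and let $\varepsilon>0$ be sufficiently small.*

*(a) No map that assigns a dissipative solution to each datum in $\mathcal D_\varepsilon$ is continuous from $H^1(\mathbb R)$ into the distributions on $(0,T)\times\mathbb R$.*

*(b) Some datum in $\mathcal D_\varepsilon$ admits two dissipative solutions that differ on $[0,T]$.*

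*Proof.* If (b) were false, the existence theorem and Lemma 1(b) would provide a map as in (a). It therefore suffices to derive a contradiction from the existence of such a map. All solutions below are those selected by it. When data converge in $L^1$, every limit furnished by Lemma 1(b) agrees on $[0,T]$ with the selected solution.

Fix $m\ge1$, and take $L=L_0\cup\dots\cup L_m$ and $W=W_1\cup\dots\cup W_m$. All estimates will be uniform in $m$.

**1. Placing the breaking points.** We claim that there is a datum $r^m$, equal to $1+o(1)$ on these sets and zero elsewhere, with the following property:
$$\begin{aligned}&\text{a.e. }X\in L_j\text{ is deleted at time }t(X,\Gamma_j),\\&\text{a.e. }Y\in W_j\text{ is deleted at time }t(\Delta_j,Y).\end{aligned}\tag{4.2}$$
We also claim that the sequence $r^m$ is precompact in $L^1$.

The data in $\mathcal D_\varepsilon$ with the given sets $L,W$ form a closed convex subset $\mathcal K$ of $L^1$. Fix $n<\infty$, and consider the solution with datum $r\in\mathcal K$. On each column $X\in L_j$, solve (2.13) backward from $(\hat A,\hat B)=(0,1)$ at $Y=\Gamma_j$. Define a new value of $r_1(X)$ as $\hat B/\hat A$ at $Y=-X$. Define a new $r_2$ in the same way on the rows of $W_j$, starting from $X=\Delta_j$.

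By Theorem 1 and (2.12), the new values are $1+o(1)$. We thus have a map $\mathcal T_n:\mathcal K\to\mathcal K$. By Lemma 1(a), its images lie in a compact subset of $L^1$ that does not depend on $n$ or $m$. By Lemma 1(b) the map is continuous, because $\chi_n(C)D^2$ is a continuous function of $(C,CD)$ when $D$ is bounded. Schauder's theorem gives a fixed point.

At a fixed point, a multiple of $(\hat A,\hat B)$ has the same initial value as $(A,B)$. Until deletion, the two differ by at most a constant times
$$\iota_n(X)=\int_WA\,\mathbf 1_{\{0<C<1/n\}}\,dY .$$
Hence $|\tau(X)-t(X,\Gamma_j)|\lesssim\iota_n(X)$. On the rows of $W$, the equation $C_X=-kA^2D$ gives $\int A^2\mathbf 1_{\{0<C<1/n\}}dX\lesssim1/n$. By the Cauchy–Schwarz inequality, $\iota_n\to0$ in $L^1$. The same argument applies to rows. Letting $n\to\infty$ along a subsequence and using Lemma 1(b), we obtain (4.2). The limit $r^m$ lies in the same compact set.

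**2. The reference solution.** For the solution with datum $r^m$, (2.6) and (4.2) give, before deletion,
$$A=(1+o(1))\int_Y^{\Gamma_j}C^2dY'\quad(X\in L_j),\qquad C=(1+o(1))\int_X^{\Delta_j}A^2dX'\quad(Y\in W_j).$$
By (2.12), the first formula shows that
$$A=(1+o(1))\,\eta_j\quad\text{on }L_j\times W_{j+1},\tag{4.3}$$
and that $A\lesssim\eta_j^2$ on $L_j\times W_j$.

Now take $Y\in W_j$ in the second formula. The slab $L_j$ contributes $O(\eta_j^6)$. Up to factors $1+o(1)$, the gap $G_{j-1}$ contributes $\eta_{j-1}^4/10$, the slab $L_{j-1}$ contributes $\eta_{j-1}^4$, and half of $G_{j-2}$ contributes $\eta_{j-2}^4/20$. The slabs $L_i$ with $i>j$ have already been deleted. Hence
$$C=(1+o(1))\,\beta_j\ \text{ on }L_j\times W_j,\qquad C\lesssim\eta_j^4\ \text{ on }L\times W_j,\tag{4.4}$$
and $C=0$ on $L_i\times W_j$ for $i\le j-2$.

On a column of $L_j$, the integral of $C^2$ over either half of $W_j$ is therefore $(1+o(1))w_j$. In particular $A\lesssim w_j$ on $L_j\times W_j$.

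**3. The perturbed solution.** Let $\tilde r^m$ be obtained from $r^m$ by subtracting $2w_m$ from $r_1$ on $L_m$. Then $d\lesssim\eta_m^{12}$.

Put $s_j=t(0,\Gamma_j+\eta_j/2)$ for $0\le j\le m$. Since $t$ is monotone in both variables, $\Omega_{s_j}$ meets $L\times W_i$ only when $i\ge j$. Theorem 2 and (4.4) give
$$J(s_j)\lesssim\eta_m^{12}+\sum_{i\ge j}\eta_i^8\,|W_i|\sum_{l\ge i-1}|L_l|\lesssim\eta_j^{12}.\tag{4.5}$$
This bound requires no information on where the perturbed solution breaks.

Consider the region
$$\mathcal R_j=\{X\le\eta_j^{3/2},\ Y\le\Gamma_j+\eta_j/4\},$$
whose $X$-range contains $G_i$ and $L_i$ for $i\ge j-2$. In this region $s_j-t\gtrsim\eta_j$. By (3.2) and (4.5), $\tilde t$ cannot reach $s_j$ there. Thus $\mathcal R_j\subset\Omega_{s_j}$, and we may use (4.5) in all estimates on $\mathcal R_j$.

On a row of $W_j$, the counterparts of (3.9)–(3.10), together with (4.4), give
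$$|\delta C|\lesssim\eta_j^{10},\qquad|\delta D|\lesssim\eta_j^6\tag{4.6}$$
up to the first deletion. Since $|G_{j-2}|\gtrsim\eta_j^4$, the row is deleted inside $G_{j-2}$ in both solutions.

Next consider a column of $L_j$ within $\mathcal R_j$. The rows of $W_i$ with $i\ge j+2$ have been deleted in both solutions. Those of $W_{j+1}$ are present in both and satisfy (4.6). On $W_j$ we have $A_*\lesssim w_j$. So (3.9) and (4.3) give
$$|\delta A|\lesssim\eta_j^{10}\tag{4.7}$$
up to the first deletion. In both solutions, therefore, the column is deleted at a point with $|Y-\Gamma_j|\le2\eta_j^2$.

**4. Amplification.** On a column $X\in L_j$, let $\sigma_j(X)$ be the limit of $B\tilde A-A\tilde B$ at the first deletion. By (2.6),
$$(B\tilde A-A\tilde B)_Y=A\tilde A\,\delta(kD^2-\kappa fC^2)-B\tilde B\,\delta(kC^2).$$
Integrate this identity, using (3.4), (4.5) and the information from Step 3. We obtain $\sigma_m=2w_m+O(\eta_m^{12})$, and
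$$\sigma_j(X)=\int_{W_{j+1}}kA\tilde A\,\delta(D^2)\,dY+O(\eta_j^{12})\qquad(j<m).\tag{4.8}$$
We prove by descending induction that
$$\sigma_j\text{ has constant sign and }|\sigma_j|\ge\tfrac32w_j\quad\text{a.e. on }L_j.\tag{4.9}$$
This holds for $j=m$. Assume it for some $j\ge1$.

Until deletion, $B$ and $\tilde B$ are $1+o(1)$. So $(1+o(1))|\sigma_j|$ is the value of $A$ for the survivor at the first deletion, and $\sigma_j>0$ exactly when the survivor belongs to the perturbed solution. By (4.4) and (4.6), crossing half of $W_j$ reduces $A$ by $(1+o(1))w_j$ in either solution.

If $\sigma_j>0$, the perturbed columns of $L_j$ therefore survive through all of $W_j$. If $\sigma_j<0$, they are deleted before reaching $W_j$. The reference columns are deleted at its midpoint. Consequently
$$\iint_{L_j\times W_j}\delta(B^2)=\pm(1+o(1))\,\eta_j^4,\qquad\pm=\operatorname{sign}\sigma_j.\tag{4.10}$$

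Now integrate the difference of the equations for $D$ along a row of $W_j$, up to a point $X\in L_{j-1}$. By (3.4), (4.5) and (4.6),
$$\delta D=-\int_{L\cap\{X'\le X\}}kC\,\delta(B^2)\,dX'+O(\eta_j^{10}).$$
The slabs $L_i$ with $i>j$ have been deleted in both solutions. The slab $L_{j-1}$ is present in both, so $\delta(B^2)=o(1)$ there. By (4.4),
$$\delta D=-\beta_j\int_{L_j}\delta(B^2)\,dX'+o(1)\,\eta_j^6 .$$
Since $D+\tilde D=2+o(1)$, (4.10) gives
$$\int_{W_j}\delta(D^2)\,dY=\mp(2+o(1))\,\beta_j\eta_j^4\qquad(X\in L_{j-1}).$$
Inserting this in (4.8) and using (4.3), (4.6) and (4.7), we find
$$\sigma_{j-1}=\mp(2+o(1))\,\beta_j\eta_j^4\eta_{j-1}^2=\mp\Big(\frac{2q^{12}}\lambda+o(1)\Big)w_{j-1}.$$
By (4.1), this proves (4.9) for $j-1$.

**5. Conclusion.** Taking $j=0$ in (4.9), we see that the deletion times of the two solutions satisfy
$$|\tilde\tau^m-\tau^m|\gtrsim w_0\quad\text{a.e. on }L_0,$$
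uniformly in $m$. Along a subsequence, $r^m$ and $\tilde r^m$ converge in $L^1$ to the same datum $r\in\mathcal D_\varepsilon$. By continuity of the selection and Lemma 1(b), along a further subsequence both $\tau^m$ and $\tilde\tau^m$ converge a.e. on $L_0$ to the deletion time of the solution selected for $r$. This is a contradiction. $\diamondsuit$

## 5 - Concluding remarks

The failure of uniqueness is not caused by a weak definition of dissipation. On $[0,T]$, the solutions in Theorem 3 satisfy (iv) without the term $1/t$. By (2.10) and (2.1) they also satisfy the local energy inequality
$$\Big(\frac{u^2}2+\frac{g(h-\bar h)^2}{2h}+\frac{R^2+S^2}{12}\Big)_t+\Big(u\big(p-\tfrac g2\bar h^2\big)+\frac{c\,(S^2-R^2)}{12}\Big)_y\le0 .$$
Since $B$ and $D$ are bounded and right continuous in time, local energies are right continuous. It follows that $E$ is nonincreasing and that the solutions are right continuous in $H^1$. Since $A$ is comparable to the remaining lifetime on $L$, and $C$ on $W$, the slopes belong to $L^{2+\alpha}_{loc}$ in space-time for every $\alpha<1$.

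Both families are essential. If $W$ is empty, the integral in (3.11) vanishes, and Theorem 2 gives uniqueness and Lipschitz stability on $[0,T]$, as for the Hunter–Saxton equation. In general, Theorem 3(a) excludes any continuous semigroup of dissipative solutions on a neighborhood of the rest state in $H^1$.

The proof establishes the existence of a datum with two solutions, but gives no formula for it. We do not know whether such a datum can be smooth.
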